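\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{Assumption}[theo]{Assumption}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\gap}{\operatorname{gap}}

\begin{document}

\title{Well-posedness of the doubly probabilistic representation for degenerate stochastic porous media equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Summary:} We study a porous media type equation on $\R^d$ with linear multiplicative colored noise. The monotone non-linearity may be degenerate, discontinuous and of polynomial growth, and the initial condition is any probability measure. We prove that there is at most one non-negative distributional solution, and that it is the family of weighted laws of exactly one doubly stochastic non-linear diffusion. This settles the uniqueness question left open by Barbu, R\"ockner and Russo, and extends their representation to all dimensions.

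{\bf Key words}: stochastic porous media equation; doubly probabilistic representation; degenerate McKean equation; measure initial data; obstacle problem.

{\bf 2020 AMS-classification}: 60H15; 60H30; 35R60; 35K65; 35A02.

\section{Introduction}

Fix integers $d,N\ge1$ and a time $T>0$. Our data are a non-linearity $\psi$ and functions $e^0,\dots,e^N$, subject throughout to the following conditions.

\begin{Assumption}\label{A}
\begin{itemize}
\item $\psi:\R_+\to\R_+$ is non-decreasing and right-continuous. For some $m\ge1$ and $C>0$,
$$\psi(u)\le C(u+u^m),\qquad \psi(u)-\psi(u-)\le Cu.$$
\item $e^i\in C_b^2(\R^d)$, $0\le i\le N$.
\end{itemize}
\end{Assumption}

We extend $\psi$ by zero to $\R_-$ and write $\psi[u]=[\psi(u-),\psi(u)]$. Let $W=(W^1,\dots,W^N)$ be a Brownian motion on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),P)$ with the usual conditions. Put $W^0_t=t$ and $\mu(t,\xi)=\sum_{i=0}^Ne^i(\xi)W^i_t$. The equation is
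\begin{equation}\label{PME}
\partial_tX=\tfrac12\Delta\eta+X\,\partial_t\mu,\qquad \eta\in\psi[X],\qquad X(0)=x_0,
\end{equation}
in the It\^o sense, where $x_0$ is a probability on $\R^d$. Its microscopic counterpart is the {\it doubly stochastic non-linear diffusion} (DSNLD) of \cite{BRR}:
\begin{equation}\label{DS}
\left\{\begin{array}{l}
Y_t=Y_0+\int_0^t\sqrt{a(r,Y_r)}\,dB_r,\qquad a=\eta/X,\\[1mm]
X(t)\ \mbox{is the $\mu$-weighted law of } Y_t,\qquad Y_0\sim x_0.
\end{array}\right.
\end{equation}
Here $B$ is a Brownian motion independent of $W$. For continuous $\psi(u)=\Phi^2(u)u$, the diffusion coefficient is $\Phi(X)$.

Barbu, R\"ockner and Russo \cite{BRR} treat $d=1$, $m=1$ and continuous $\psi$. For non-degenerate $\psi$ they prove that \eqref{DS} is well-posed, provided that \eqref{PME} has a unique square integrable solution (their Theorem 6.3). For degenerate $\psi$ they prove existence when $\psi$ is Lipschitz and strictly increasing after some zero, $e^i\in H^1$ and $x_0\in L^1\cap L^2$ (their Theorem 7.1). They leave uniqueness open in that case. The later survey \cite[Section 6]{IOR} also works with $d=1$ and Lipschitz $\psi$.

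More is known for $\mu=0$. Brezis and Crandall \cite{BC} proved uniqueness of bounded distributional solutions. Pierre \cite{Pi} allowed measure data, for locally Lipschitz $\psi$ and non-negative solutions that are bounded away from $t=0$. The representation for irregular $\psi$ on the line is due to \cite{BlRR,BRR2}. Weak uniqueness for degenerate McKean equations in $\R^d$ was obtained in \cite{BR23} and extended in \cite{BLR}. These two papers allow a drift, and the second allows anisotropy, but they require differentiable $\psi$ and bounded densities.

For $\mu\ne0$, equation \eqref{PME} has an $H^{-1}$ theory \cite{BRR3,RWX} and an $L^1$ theory of kinetic or entropy solutions \cite{GH,DGG}. The weighted laws of a solution of \eqref{DS} are not known a priori to lie in either class. The superposition principle of \cite{Fi,Tr} has been extended to common noise in \cite{LSZ}, and to non-linear Zakai equations with bounded, Lipschitz, non-degenerate coefficients in \cite{FM}.

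Under Assumption \ref{A} we prove the following.
\begin{enumerate}
\item For every $x_0$, \eqref{DS} has at most one solution in law. It has one if and only if \eqref{PME} has a non-negative solution. See Theorem \ref{main}.
\item For every $x_0$, \eqref{PME} has at most one non-negative distributional solution with $X$ and $\psi(X)$ integrable, see Theorem \ref{uniq}. No boundedness, energy or entropy condition is imposed. We have not found this statement in the literature even for $\mu=0$.
\item Solutions exist, so that both problems are well-posed, in each of the following cases, see Theorem \ref{exist}:
\begin{itemize}
\item[(a)] $x_0$ has a density in $L^m$ (for $m=1$, any density);
\item[(b)] $x_0$ is arbitrary, $d=1$ and $\psi$ is unbounded;
\item[(c)] $x_0$ is arbitrary, $d\ge2$, $(d-2)m<d$, and $\liminf_{u\to\infty}u^{-p}\psi(u)>0$ for some $p>(d-2)/d$;
\item[(d)] $x_0$ and $d$ are arbitrary and $\psi(u)=u^m$.
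\end{itemize}
\end{enumerate}
Case (a) contains Theorem 7.1 of \cite{BRR}. Case (b) contains the uniformly non-degenerate case, without any hypothesis on the SPDE. For singular $x_0$ some condition is necessary, and the exponent $(d-2)/d$ is optimal for $d\ge3$, see Remark \ref{sharp}. We do not characterize all singular $x_0$ for which \eqref{PME} is solvable.

The main tool is a functional, defined by a double obstacle problem, which interpolates between $H^{-1}$ and $L^1$. It yields an $L^1$ estimate without using any derivative of the solutions, see Section \ref{S3}.

\section{Preliminaries}

\subsection{Basic notations}

We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\R^d)$. On measures, $\|\cdot\|_1$ is the total variation. On a time interval $[s,T]$ we put $\LL^p=L^p(\Omega\times[s,T]\times\R^d)$. We set $c=\|e^0\|_\infty$, while $C$ may change from line to line.

Let $k_\ve\ge0$ be a smooth even mollifier supported in $\{|\xi|\le\ve\}$, and let
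$$P_h=e^{h\Delta},\qquad J_h=(I-h\Delta)^{-1},\qquad \Delta_h=\Delta J_h=(J_h-I)/h.$$
The operator $J_h$ is convolution with an even probability density, also written $J_h$, of covariance $2hI$. We set
$$\Gamma_h(f,g)=\Delta_h(fg)-f\Delta_hg-g\Delta_hf
=\frac1h\int J_h(\cdot-\xi')(f(\xi')-f)(g(\xi')-g)\,d\xi',$$
$\Gamma_h(f)=\Gamma_h(f,f)$ and $\mathcal D_h(f,g)=-\la f,\Delta_hg\ra=\frac12\int\Gamma_h(f,g)$.

Let $j(u)=\int_0^u\psi$ and let $j^*$ be its convex conjugate. The function $\gap(u,v)=j(u)+j^*(v)-uv$ is non-negative and vanishes exactly when $v\in\psi[u]$. Young's inequality gives
\begin{equation}\label{young}
(u-u')(v-v')\ge-\gap(u,v)-\gap(u',v').
\end{equation}

\subsection{The SPDE and its rescaled form}

A {\it flow} on $[s,T]$ is a difference $z$ of two adapted, narrowly continuous processes of finite positive measures, with $z(t)\in L^1$ a.s.\ for each $t>s$. Densities are chosen progressively measurable. For progressively measurable $w,f\in\LL^1$, we say that $(z,w,f)$ solves \eqref{lin} if, for all $\varphi\in C_c^\infty$,
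\begin{equation}\label{lin}
d\la z,\varphi\ra=\big(\tfrac12\la w,\Delta\varphi\ra+\la f,\varphi\ra\big)dt+\sum_{i=0}^N\la z,e^i\varphi\ra\,dW^i.
\end{equation}
By cut-off and mollification this extends to $\varphi\in C_b^2$.

Suppose that $z\ge0$ and $f=0$. Taking $\varphi=1$ shows that $\|z(t)\|_1$ is $\|z(s)\|_1$ times a stochastic exponential with bounded coefficients. Taking also a smooth cut-off for $\varphi$, we obtain, for $p\ge1$,
\begin{align}
E\sup_t\|z(t)\|_1^p&\le C_pE\|z(s)\|_1^p,\label{mass}\\
\sup_tE\int_{|\xi|>2R}z(t)&\le C\,E\int_{|\xi|>R}z(s)+CR^{-2}\|w\|_{\LL^1}.\label{tail}
\end{align}

\begin{defi}
A {\bf solution} of \eqref{PME} on $[s,T]$ is a flow $X\ge0$ with $\psi(X)\in\LL^1$, such that $(X,\eta,0)$ solves \eqref{lin} for some $\eta\in\psi[X]$. The initial mass $\|X(s)\|_1$ is required to have moments of all orders.
\end{defi}

For $m=1$ the condition $\psi(X)\in\LL^1$ is automatic, by the proof of \eqref{mass}. The field $\eta$ is determined by $X$ and $W$, because an integrable harmonic function vanishes.

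We use the rescaling of \cite{BR11}. Put
$$\rho_t(\xi)=\exp\Big(-\mu(t,\xi)+\frac t2\sum_{i=1}^Ne^i(\xi)^2\Big).$$

\begin{lemma}\label{resc}
If $(z,w,f)$ solves \eqref{lin}, then a.s., for all $t$ and all $\varphi\in C_b^2$,
$$\la\rho_tz(t),\varphi\ra=\la\rho_sz(s),\varphi\ra+\int_s^t\big(\tfrac12\la w,\Delta(\rho_r\varphi)\ra+\la\rho_rf,\varphi\ra\big)dr.$$
\end{lemma}

\begin{proof}
Let $r^i_\ve=k_\ve*(e^iz)-e^i\,k_\ve*z$, so that $\|r_\ve^i\|_1\le C\ve\|z\|_1$. It\^o's product rule gives
$$d(\rho\,k_\ve*z)=\rho\,k_\ve*(\tfrac12\Delta w+f)\,dt+\rho\sum_{i\ge0}r^i_\ve\,dW^i-\rho\sum_{i\ge1}e^ir^i_\ve\,dt.$$
Integrate against $\varphi$ and let $\ve\to0$. A countable family of test functions determines all the others.
\end{proof}

\subsection{The doubly stochastic non-linear diffusion}

In this subsection and in Section \ref{S6}, $(\mathcal F_t)$ is the augmented filtration of $W$, as in \cite{BRR}. Let $Y$ be the canonical process on $\Omega_1=C([0,T];\R^d)$. A probability kernel $Q^\omega$ on $\Omega_1$ defines ${\bf Q}=Q^\omega(d\omega_1)P(d\omega)$. Let $(\mathcal G_t)$ be the filtration generated by $(Y,W)$.

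\begin{defi}\label{DDS}
A {\bf solution} of \eqref{DS} consists of such a kernel and progressively measurable fields $X\ge0$, $\eta\in\psi[X]$, with $\psi(X)\in\LL^1$ and the following properties. Put $a=1_{\{X>0\}}\eta/X$.
\begin{enumerate}
\item For a.e.\ $\omega$, under $Q^\omega$, $Y$ is a local martingale with $Y_0\sim x_0$ and $[Y^k,Y^l]_t=\delta_{kl}\int_0^ta(r,Y_r)dr$.
\item $W$ is a $(\mathcal G_t)$-Brownian motion under $\bf Q$.
\item Let $Z=\mathcal E(\sum_{i=0}^N\int_0^\cdot e^i(Y_r)dW^i_r)$. For every $t>0$, a.s., $\la X(t),\varphi\ra=E^{Q^\omega}(Z_t\varphi(Y_t))$ for all bounded Borel $\varphi$.
\end{enumerate}
\end{defi}

Item 1 is the martingale form of the SDE in \eqref{DS}; one recovers $B$ on an extension of $\Omega_1$. Both $\sup_tZ_t$ and $\sup_tZ_t^{-1}$ have moments of all orders. So $\psi(X)\in\LL^1$ is again automatic for $m=1$, and we obtain the notion of \cite{BRR}.

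The next lemma is Theorem 3.3 of \cite{BRR} with an additional killing.

\begin{lemma}\label{kill}
Consider a solution of \eqref{DS}. Let $H\in[0,1]$ be $\mathcal G_s$-measurable. Let $q\ge0$ be a progressively measurable field on $\Omega$ with $\int_s^Tq(r,Y_r)dr<\infty$ a.s. For $t\ge s$ define
$$\la v(t),\varphi\ra=E^{Q^\omega}\Big(He^{-\int_s^tq(r,Y_r)dr}Z_t\varphi(Y_t)\Big).$$
Then $0\le v\le X$, the triple $(v,av,-qv)$ solves \eqref{lin}, and
\begin{equation}\label{qv}
\|qv\|_{\LL^1}\le E^{\bf Q}\Big(\sup_tZ_t\,\big(1-e^{-\int_s^Tq(r,Y_r)dr}\big)\Big).
\end{equation}
In particular $X$ solves \eqref{PME}.
\end{lemma}

\begin{proof}
The bounds are immediate, and narrow continuity follows by dominated convergence. The process $Y$ remains a local martingale when all of $W$ is added to $\mathcal G_0$. Hence $[Y,W]=0$.

Apply It\^o's formula to the expression inside $E^{Q^\omega}$ and condition on $\mathcal F_T$. The $dY$ integral disappears, because
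$$E^{\bf Q}\Big(\int_0^TZ_r^2a(r,Y_r)dr\Big)^{1/2}\le\big(E^{\bf Q}\sup_tZ_t\big)^{1/2}\|\eta\|_{\LL^1}^{1/2}<\infty.$$
For square integrable $(\mathcal G_t)$-adapted $\theta$ one has $E(\int\theta\,dW^i|\mathcal F_T)=\int E(\theta_r|\mathcal F_r)dW^i_r$ and $E(\theta_r|\mathcal F_r)=E(\theta_r|\mathcal F_T)$, by item 2. This gives \eqref{lin}.
\end{proof}

\section{On the stability of a Fokker-Planck type SPDE}\label{S3}

Fix $\lambda\in(0,1]$. Let $(\phi,\chi)_\lambda=\int(\nabla\phi\cdot\nabla\chi+\lambda\phi\chi)$, with norm $|\cdot|_\lambda$, and let $\mathcal C=\{\phi\in H^1:0\le\phi\le1\}$. For $z\in L^1$ and $\delta>0$ define
$$F_\delta(z)=\sup_{\phi\in\mathcal C}\Big(\la z,\phi\ra-\frac\delta2|\phi|_\lambda^2\Big),\qquad
\|z\|_*=\sup_{\phi\in\mathcal C,\ \|\phi\|_{H^1}\le1}|\la z,\phi\ra|.$$
Without the constraint $0\le\phi\le1$, $F_\delta$ would be a multiple of the functional $\la z,(\lambda-\Delta)^{-1}z\ra$ of \cite{BC}. With it, $F_\delta$ is convex and $1$-Lipschitz on $L^1$, and $0\le F_\delta(z)\uparrow\|z^+\|_1$ as $\delta\downarrow0$. The definitions also give
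\begin{equation}\label{star}
\|z\|_*\le F_\delta(z)+F_\delta(-z)+\delta,\qquad F_\delta(z)\le\|z\|_*+\frac{\|z\|_*^2}{2\delta\lambda}.
\end{equation}

For $z\in L^1\cap L^2$, the maximizer $\phi$ is the $|\cdot|_\lambda$-projection of $\delta^{-1}(\lambda-\Delta)^{-1}z$ onto $\mathcal C$. It therefore depends continuously, in $H^1$, on $(\delta,z)\in(0,\infty)\times L^2$. The regularity theorem for obstacle problems \cite{BS} states that $\phi\in H^2$ and that $z-\delta(\lambda-\Delta)\phi$ lies a.e.\ in the normal cone of $[0,1]$ at $\phi$. (In the penalized problem, testing with the penalty term bounds it in $L^2$ by $\|z\|_2$.) Since $\Delta\phi=0$ a.e.\ on level sets of $\phi$,
\begin{equation}\label{obst}
\Delta\phi=(\lambda\phi-z/\delta)1_{\{0<\phi<1\}},\qquad z\le0\ \mbox{ a.e.\ on }\{\phi=0\}.
\end{equation}

The noise can be compensated by increasing $\delta$.

\begin{lemma}\label{noise}
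Suppose $e^0\le0$ and let $b=\rho_t/\rho_{t+\sigma}$. There is $\Lambda$, depending on $\lambda$ and the $e^i$, such that for all small $\sigma$, all $\delta>0$ and all deterministic $z\in L^1\cap L^2$,
$$EF_{\delta e^{\Lambda\sigma}}(bz)\le F_\delta(z).$$
\end{lemma}

\begin{proof}
Let $\delta'=\delta e^{\Lambda\sigma}$ and let $\phi$ be the maximizer for $F_{\delta'}(z)$. Suppose $\phi+g\in\mathcal C$. Then also $\phi+bg/\|b\|_\infty\in\mathcal C$, so the optimality of $\phi$ gives $\la bz,g\ra\le\delta'(\phi,bg)_\lambda$. Therefore
$$\la bz,\phi+g\ra-\frac{\delta'}2|\phi+g|_\lambda^2\le\la bz,\phi\ra-\frac{\delta'}2|\phi|_\lambda^2+\delta'(\phi,(b-1)g)_\lambda-\frac{\delta'}2|g|_\lambda^2.$$
Let $\beta$ be the norm of multiplication by $b-1$ for $|\cdot|_\lambda$. Maximizing over $g$ yields
$$F_{\delta'}(bz)\le\la bz,\phi\ra-\frac{\delta'}2(1-\beta^2)|\phi|_\lambda^2.$$
The explicit form of $b$ gives $E\beta^2\le C_\lambda\sigma$ and $Eb=e^{\sigma e^0}$. Moreover $e^{\sigma e^0}\phi\in\mathcal C$, so
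$$\la z,e^{\sigma e^0}\phi\ra\le F_\delta(z)+\frac\delta2(1+C_\lambda\sigma)|\phi|_\lambda^2.$$
Take $\Lambda=3C_\lambda$.
\end{proof}

From now on $\Lambda$ is the constant associated with $(e^0-c,e^1,\dots,e^N)$, and $\delta_t=\delta e^{\Lambda(t-s)}$.

\begin{prop}\label{stab}
Let $(z,w,f)$ solve \eqref{lin} on $[s,T]$, with $z(s)\in L^1(\Omega;L^1)$. Suppose that there is a progressively measurable $G\ge0$ with $\int_s^T\|G\|_1dt<\infty$ a.s.\ and
\begin{equation}\label{two}
-z(t,\xi)\,w(t,\xi')\le G(t,\xi)+G(t,\xi')\qquad\mbox{a.e.}
\end{equation}
Then, for all $t,\delta,\lambda$,
\begin{equation}\label{key}
EF_{\delta_t}\big(e^{-c(t-s)}z(t)\big)\le EF_\delta(z(s))+\|f\|_{\LL^1}+\lambda\|w\|_{\LL^1}+\delta^{-1}\|(zw)^-\|_{\LL^1}.
\end{equation}
\end{prop}

\begin{proof}
Multiplying $(z,w,f)$ by $e^{-c(t-s)}$, we may assume $e^0\le0$ and drop this factor. Let $\tau$ be the first time $t\ge s$ at which $|W_t|+\int_s^t\|G\|_1dr\ge R$. Before $\tau$, $\ell=\log\rho$ is bounded in $C_b^2$ by a constant.

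1) {\it Regularization.} Put $Kg=\rho^{-1}k_\ve*(\rho g)$, and
$$\tilde z=Kz,\qquad\tilde w=Kw,\qquad\tilde f=Kf+\tfrac12(K\Delta-\Delta K)w.$$
By Lemma \ref{resc}, $\partial_t(\rho\tilde z)=\rho(\frac12\Delta\tilde w+\tilde f)$ in $L^1\cap L^2$. The kernel of $K\Delta-\Delta K$ is $\rho(\xi')/\rho(\xi)$ times
\begin{align*}
&2\nabla k_\ve(\xi-\xi')\cdot(\nabla\ell(\xi)-\nabla\ell(\xi'))\\
&\quad+k_\ve(\xi-\xi')\big(\Delta\ell(\xi)+\Delta\ell(\xi')+|\nabla\ell(\xi')|^2-|\nabla\ell(\xi)|^2\big).
\end{align*}
Before $\tau$ this operator is bounded on $L^1$, uniformly in $\ve$. It tends to zero on $C_c^\infty$, hence strongly on $L^1$, as in the commutator lemma of \cite{DL}. So $\tilde w\to w$ and $\tilde f\to f$ in $\LL^1$ on $\{t<\tau\}$.

2) {\it The inequality for fixed $\ve$.} Let $\phi_r$ be the maximizer for $F_{\delta_r}(\tilde z(r))$. For $s\le t'<t''$, the definition of $F$ gives
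$$F_{\delta_{t''}}(\tilde z(t''))\le F_{\delta_{t''}}\Big(\frac{\rho_{t'}}{\rho_{t''}}\tilde z(t')\Big)+\int_{t'}^{t''}\Big\la\frac{\rho_r}{\rho_{t''}}\big(\tfrac12\Delta\tilde w+\tilde f\big)(r),\phi_{t''}\Big\ra dr.$$
Multiply by $1_{\{\tau>t''\}}$, and enlarge this indicator to $1_{\{\tau>t'\}}$ in the first term on the right. Apply Lemma \ref{noise} to that term, conditionally on $\mathcal F_{t'}$.

Now sum over a partition of $[s,t]$ and let the mesh tend to zero. Dominated convergence applies, since $\phi_r$ is bounded by $1$ and continuous in $H^1$, and $\|\Delta\tilde w\|_1\le C_{\ve,R}\|w\|_1$ before $\tau$. Using \eqref{obst} in $\la\Delta\tilde w,\phi_r\ra=\la\tilde w,\Delta\phi_r\ra$, we obtain
\begin{multline}\label{diss}
E\big(1_{\{\tau>t\}}F_{\delta_t}(\tilde z(t))\big)+E\int_s^{t\wedge\tau}\frac1{2\delta_r}\int_{\{0<\phi_r<1\}}\tilde z\tilde w\,d\xi\,dr\\
\le E\big(1_{\{\tau>s\}}F_\delta(\tilde z(s))\big)+E\int_s^{t\wedge\tau}\big(\|\tilde f\|_1+\lambda\|\tilde w\|_1\big)dr.
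\end{multline}

3) {\it The limit.} By \eqref{two}, $(\tilde z\tilde w)^-\le2(K1)(KG)\le C_R\,k_\ve*G$ before $\tau$. The right-hand side converges in $\LL^1$ on $\{t<\tau\}$, and $\tilde z\tilde w\to zw$ a.e. Hence $(\tilde z\tilde w)^-\to(zw)^-$ in $\LL^1$ on that set. Let $\ve\to0$ and then $R\to\infty$ in \eqref{diss}.
\end{proof}

\begin{rem}\label{cons}
We use \eqref{key} in two ways.
\begin{enumerate}
\item If $zw\ge0$, letting $\delta\to0$ and then $\lambda\to0$ gives
$$E\|z(t)^+\|_1\le e^{c(t-s)}\big(E\|z(s)^+\|_1+\|f\|_{\LL^1}\big).$$
\item Suppose that $z_n$ and $-z_n$ satisfy \eqref{key} with the last three terms replaced by $C\lambda+o(1)/\delta$. Suppose also that $\|z_n(s)\|_*\to0$ in probability and $\sup_nE\|z_n(s)\|_1^2<\infty$. By \eqref{star},
$$\limsup_n\sup_tE\|z_n(t)\|_*\le C(\lambda+\delta e^{\Lambda T}).$$
Letting $\delta\to0$ and then $\lambda\to0$ shows that $\sup_tE\|z_n(t)\|_*\to0$.
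\end{enumerate}
\end{rem}

\section{The case of integrable initial conditions}

Condition \eqref{two} holds for the difference of two non-negative solutions as soon as one of them is bounded. We therefore construct bounded approximate solutions.

An $\mathcal F_s$-measurable datum $x$ is {\it regular} if $0\le x\le n1_{\{|\xi|\le n\}}$ for a deterministic $n$. Let $\psi_h$ be the Yosida approximation of the graph $\psi[\cdot]$. It is non-decreasing and $1/h$-Lipschitz, and $0\le\psi_h\le\psi$. For regular $x$ we solve, by Picard iteration in $L^1\cap L^\infty$,
\begin{equation}\label{app}
\partial_t(\rho X^h)=\tfrac12\rho\,\Delta_h\zeta^h,\qquad\zeta^h=\psi_h(X^h),\qquad X^h(s)=x.
\end{equation}
The solution is adapted and pathwise bounded. It is non-negative, because the right-hand side is non-negative where $X^h\le0$. Put $\eta^h=J_h\zeta^h$.

\begin{lemma}\label{reg}
The triple $(X^h,\eta^h,0)$ solves \eqref{lin}, and $\|\gap(X^h,\eta^h)\|_{\LL^1}\to0$ as $h\to0$. There is a solution $(X,\eta)$ of \eqref{PME} with $X(s)=x$ such that, for $1\le p<\infty$:
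\begin{enumerate}
\item $X^h(t)\to X(t)$ weakly in $L^p(\Omega\times\R^d)$, for every $t$;
\item $\zeta^h,\eta^h\to\eta$ weakly in $\LL^p$;
\item $E\|X(t)\|_p^p\le e^{C_p(t-s)}E\|x\|_p^p$.
\end{enumerate}
We call $X$ a {\bf regular solution}.
\end{lemma}

\begin{proof}
1) Let $\beta\ge0$ be convex, with $\beta(0)=0$ and $\beta'$ locally Lipschitz. It\^o's formula at fixed $\xi$, integrated in $\xi$, gives, up to a local martingale,
\begin{multline}\label{ito}
d\int\beta(X^h)+\tfrac12\mathcal D_h(\beta'(X^h),\zeta^h)\,dt\\
=\int\Big(e^0X^h\beta'(X^h)+\tfrac12\sum_{i\ge1}(e^iX^h)^2\beta''(X^h)\Big)d\xi\,dt.
\end{multline}
The term $\mathcal D_h$ is non-negative. Take $\beta(u)=(u+\ve)^p-\ve^p$, localize, and let $\ve\to0$. This proves item 3 for $X^h$. For $p=2$ it also gives $E\int\mathcal D_h(X^h,\zeta^h)dt\le C$. Hence $X^h$, $\psi(X^h)$, $\zeta^h$ and $\eta^h$ are bounded in every $\LL^p$, and \eqref{lin} holds.

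2) Jensen's inequality gives $\int j^*(\eta^h)\le\int j^*(\zeta^h)$. Since $\zeta^h\in\psi[X^h-h\zeta^h]$,
$$\gap(X^h,\zeta^h)\le j(X^h)-j(X^h-h\zeta^h)\le h\,\psi(X^h)^2.$$
Also $\la X^h,\zeta^h-\eta^h\ra=h\mathcal D_h(X^h,\zeta^h)$. So $\|\gap(X^h,\eta^h)\|_{\LL^1}\le Ch$.

3) By \eqref{young}, Proposition \ref{stab} and Remark \ref{cons}, $\sup_tE\|X^h(t)-X^{h'}(t)\|_*\to0$ as $h,h'\to0$. Truncating test functions at height $R\ge1$ and using Sobolev's inequality, one has, for some $\gamma>0$,
$$\|z\|_{H^{-1}}\le2R\|z\|_*+CR^{-\gamma}\|z\|_2.$$
With \eqref{mass}, this shows that $X^h(t)$ converges in $L^2(\Omega;H^{-1})$, uniformly in $t$, to some $X(t)$.

Along a subsequence, $\zeta^h$ and $\eta^h$ have a common weak limit $\eta$ in $\LL^2$. Items 1--3 follow. For $p=1$ we use \eqref{tail} and $\zeta^h\le C(X^h+(X^h)^m)$ to control the tails. Equation \eqref{lin} passes to the limit. It determines $\eta$, so no subsequence is needed.

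4) The It\^o formula for the squared norm \cite[Theorem 4.2.5]{PR}, in the triple $L^2\subset H^{-1}\subset H^{-2}$, shows that $X$ has an $H^{-1}$-continuous version and that
\begin{multline}\label{energy}
E\|X(T)\|_{H^{-1}}^2+E\int_s^T\la X,\eta\ra dt=E\|x\|_{H^{-1}}^2\\
+E\int_s^T\Big((X,\eta+2e^0X)_{H^{-1}}+\sum_{i\ge1}\|e^iX\|_{H^{-1}}^2\Big)dt.
\end{multline}
Cut-offs in \eqref{lin} show that the mass is continuous, so $X$ is a flow.

Identity \eqref{energy} also holds for $(X^h,\eta^h)$. Comparing the two gives $\|X^h\eta^h\|_{\LL^1}\to\|X\eta\|_{\LL^1}$. Step 2 and the weak lower semicontinuity of the integrals of $j$ and $j^*$ now give $\gap(X,\eta)=0$, that is $\eta\in\psi[X]$. They also give
\begin{equation}\label{jconv}
\|j(X^h)\|_{\LL^1}\to\|j(X)\|_{\LL^1},
\end{equation}
which is used in the Appendix.
\end{proof}

For a non-negative datum $x\in L^1$, let $(X^{[n]},\eta^{[n]})$ be the regular solution starting from $(x\wedge n)1_{\{|\xi|\le n\}}$.

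\begin{prop}\label{L1}
\begin{enumerate}
\item Let $X_1,X_2$ be solutions on $[s,T]$ with initial values in $L^1$, and let $z=X_1-X_2$. Then
\begin{align}
EF_{\delta_t}\big(e^{-c(t-s)}z(t)\big)&\le EF_\delta(z(s))+\lambda\|\psi(X_1)+\psi(X_2)\|_{\LL^1},\label{Fc}\\
E\|z(t)^+\|_1&\le e^{c(t-s)}E\|z(s)^+\|_1.\label{contr}
\end{align}
\item A solution with $X(s)=x\in L^1$ is the increasing limit of the $X^{[n]}$, and is right-continuous in $L^1(\Omega;L^1)$.
\item Conversely, if $\sup_n\|\eta^{[n]}\|_{\LL^1}<\infty$, then $\lim_nX^{[n]}$ is a solution. This holds if $E\|x\|_m^m<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $X_2$ is regular, with approximations $X^h$. All fields are non-negative, so
$$-(X_1-X^h)(\xi)\,(\eta_1-\eta^h)(\xi')\le\|\eta^h\|_\infty X_1(\xi)+\|X^h\|_\infty\eta_1(\xi').$$
Thus Proposition \ref{stab} applies to $\pm(X_1-X^h)$. The last term of \eqref{key} tends to zero with $h$, by \eqref{young}. The functional $EF_\delta$ is convex and continuous on $L^1(\Omega\times\R^d)$, hence weakly lower semicontinuous. This proves \eqref{Fc} for $\pm z$, and \eqref{contr} for $\pm z$ follows as in Remark \ref{cons}.

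Consequently the $X^{[n]}$ increase, and they converge to any solution $X$ starting from $x$, in $L^1(\Omega;L^1)$ and uniformly in $t$. Since $\psi(X^{[n]})\le\psi(X)$, item 1 follows in general by approximating $X_2$.

A regular solution is weakly right-continuous at its initial time in $L^2(\Omega\times\R^d)$. It is strongly so by Lemma \ref{reg}, item 3, and hence in $L^1(\Omega;L^1)$ by \eqref{tail}. Uniform approximation, and restarting at an arbitrary time, give item 2.

For item 3, apply \eqref{mass} to the differences of the $X^{[n]}$. They converge in $L^1$, uniformly in $t$, to a flow $X$. We have $\psi(X^{[n]}-)\le\eta^{[n]}\le\psi(X)$. Monotone convergence gives $\psi(X-)\in\LL^1$, and the bound on the jumps gives $\psi(X)\in\LL^1$. A weak $\LL^1$ limit point $\eta$ of $(\eta^{[n]})$ lies in $\psi[X]$, and \eqref{lin} passes to the limit. The last assertion follows from Lemma \ref{reg}, item 3.
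\end{proof}

\section{The case of measure initial conditions}

\subsection{Uniqueness}

We follow Pierre's idea \cite{Pi} of comparing the potentials of two solutions after a time shift. Two difficulties arise here: the noise destroys the comparison of potentials, and a time shift changes the noise.

Let $\mathcal S=\{\phi\in L^\infty:\phi\ge0,\ \Delta\phi\le\phi\mbox{ in distributions}\}$. For $M\ge0$ and $z\in L^1$ put
$$\mathcal K_M=\{\phi_1-\phi_2:\phi_i\in\mathcal S,\ \phi_2\le M,\ |\phi_1-\phi_2|\le1\},\qquad p_M(z)=\sup_{\phi\in\mathcal K_M}\la z,\phi\ra.$$
Each $p_M$ is convex and $1$-Lipschitz on $L^1$, and
\begin{equation}\label{pM}
p_M(z)\le(M+1)\big(p_0(z)+p_0(-z)\big),\qquad p_M(z)\uparrow\|z\|_1\quad(M\to\infty).
\end{equation}
For the limit, write $\varphi\in C_c^\infty$ as $(\varphi+M)-M$.

\begin{lemma}\label{pot}
\begin{enumerate}
\item In the setting of Proposition \ref{L1}, item 1,
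$$Ep_M(z(t))\le Ep_M(z(s))+C\Big(t+E\int_s^t\|\psi(X_1)+\psi(X_2)\|_1dr\Big)^{1/2}.$$
Here $C$ depends only on $d$, $T$, the $e^i$ and a bound for $E\|X_i(s)\|_1^2$.
\item If $X$ is a solution with $X(0)=x_0$, then
$$E\sup_{\phi\in\mathcal K_0\cap C_b^2}\la X(t)-x_0,\phi\ra\le C\Big(t+E\int_0^t\|\psi(X)\|_1dr\Big)^{1/2}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We work on $\Omega_t=\{\sup_{r\le t}|W_r|\le1\}$, where $\log\rho$ is bounded in $C_b^2$. By \eqref{mass} and Cauchy-Schwarz, discarding $\Omega_t^c$ and inserting factors $\rho_s,\rho_t$ changes the expectations by at most $C\sqrt t$. Let $\theta\in(0,1]$.

1. Take regular data first, with approximations \eqref{app} and $h\le1/2$. Put $v=\rho(X_1^h-X_2^h)$ and $w=\zeta_1^h-\zeta_2^h$. Then $\partial_rv=\frac12\rho\Delta_hw$, and $\rho w=\alpha v$ with $0\le\alpha\le1/h$.

Let $\kappa=1/(1-h)$, so that $\kappa-\Delta_h=\kappa(1-\Delta)J_h$. For fixed $\omega$ and $\varphi\in\mathcal K_M$, solve the linear equation with bounded generator
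$$\partial_r\phi=\tfrac12\alpha(\kappa-\Delta_h)\phi\quad\mbox{on }[s,t],\qquad\phi(t)=\varphi.$$
Backward in time it preserves positivity and contracts $L^\infty$. The function $g=(\kappa-\Delta_h)\phi$ solves
$$-2\partial_rg=h^{-1}J_h(\alpha g)-(\kappa+h^{-1})\alpha g,$$
which also preserves positivity backward in time. Applying these facts to $\varphi$ and to its two components gives $|\phi|\le1$ and $J_h\phi(s)\in\mathcal K_M$.

Both $|\Delta_h\rho|$ and $\Gamma_h(\rho)$ are bounded uniformly in $h$. Hence
$$2\frac d{dr}\la v,\phi\ra=\la w,\phi\Delta_h\rho+\Gamma_h(\rho,\phi)+\kappa\rho\phi\ra\le C\la|w|,1+\Gamma_h(\phi)^{1/2}\ra.$$
Since ${\rm sgn}(v)\Delta_hw\le\Delta_h|w|$, we also have
\begin{align*}
2\frac d{dr}\la|v|,1-\phi^2\ra&\le\la|w|,-\rho\Gamma_h(\phi)+(1-\phi^2)\Delta_h\rho-\Gamma_h(\rho,\phi^2)\ra\\
&\le\la|w|,C+C\Gamma_h(\phi)^{1/2}-C^{-1}\Gamma_h(\phi)\ra.
\end{align*}
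Add $\theta$ times the second inequality to the first. The right-hand side is then at most $C\theta^{-1}\|w\|_1$. Integrating and taking the supremum over $\varphi$,
$$p_M(v(t))\le p_M(v(s))+\|(I-J_h)v(s)\|_1+\theta\|v(s)\|_1+\frac C\theta\int_s^t\|\zeta_1^h+\zeta_2^h\|_1dr.$$
Take expectations on $\Omega_t$ and let $h\to0$, using Lemma \ref{reg} and weak lower semicontinuity. Pass to general data by Proposition \ref{L1}, item 2. Finally take for $\theta$ the square root in the statement; if that exceeds $1$, the claim follows from \eqref{mass}.

2. Let $\chi=\phi+\theta(2\phi-\phi^2)$. Then
$$\phi\le\chi\le\phi+\theta,\qquad|\nabla\chi|\le3|\nabla\phi|,\qquad\Delta\chi\le3-2\theta|\nabla\phi|^2.$$
So $\Delta(\rho\chi)\le C/\theta$. Lemma \ref{resc} gives $\la\rho_tX(t)-x_0,\phi\ra\le\theta+C\theta^{-1}\int_0^t\|\eta\|_1dr$, simultaneously for all $\phi$. Choose $\theta$ as before.
\end{proof}

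\begin{theo}\label{uniq}
For every probability $x_0$, equation \eqref{PME} has at most one solution. A solution is an adapted functional of $W$, and this functional does not depend on the probability space.
\end{theo}

\begin{proof}
1) {\it Coupling.} Consider two solutions, possibly on different spaces, and extend $W$ to $\R_+$. Let $U_1,U_2$ be independent uniform variables, independent of $W$. There are measurable maps $H_i$ such that $(W,X_i)$, with $X_i=H_i(W,U_i)$, has the joint law of the noise and the $i$-th solution. For $\tau\ge0$ put
$$W^{(\tau)}=W_{\tau+\cdot}-W_\tau,\qquad X_2^\tau(t)=H_2(W^{(\tau)},U_2)(t-\tau),\quad t\ge\tau.$$
Given $W$, the processes $X_1$ and $X_2^\tau$ are independent, and the conditional laws of their paths up to time $t$ depend only on $W|_{[0,t]}$. So $W$ is a Brownian motion for the filtration of $(W,X_1,X_2^\tau)$. For this filtration both processes are solutions, the second starting from $x_0$ at time $\tau$. Put
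$$\ve(t)=C\Big(t+E\int_0^t\|\psi(X_1)+\psi(X_2)\|_1dr\Big)^{1/2},$$
with the constant of Lemma \ref{pot}. This function is continuous and vanishes at $0$.

2) {\it Comparison just after $\tau>0$.} Let $S_\sigma=e^{-\sigma}P_\sigma$. For $\phi\in\mathcal K_0$ we have $S_\sigma\phi\le\phi$ and $S_\sigma\phi\in\mathcal K_0\cap C_b^2$. Since $X_2^\tau\ge0$, for $s>\tau$,
\begin{multline*}
\la X_1(s)-X_2^\tau(s),\phi\ra\le\|(I-S_\sigma)X_1(s)\|_1+\la X_1(s)-x_0,S_\sigma\phi\ra\\
+\|S_\sigma(x_0-X_2^\tau(s))\|_1.
\end{multline*}
As $s\downarrow\tau$, the last term tends to zero in mean, by narrow continuity, Scheff\'e's lemma and \eqref{mass}. The first term tends to $\|(I-S_\sigma)X_1(\tau)\|_1$ by right-continuity, and this vanishes as $\sigma\to0$. Lemma \ref{pot}, item 2, bounds the middle term. Item 1 of that lemma on $[s,t+\tau]$ now yields, for $0<t<T-\tau$,
$$Ep_0\big(X_1(t+\tau)-H_2(W^{(\tau)},U_2)(t)\big)\le\ve(\tau)+\ve(t+\tau).$$

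3) {\it Removing the shift.} As $\tau\to0$, $X_1(t+\tau)\to X_1(t)$ in $L^1(\Omega;L^1)$. Also $H_2(W^{(\tau)},U_2)(t)\to X_2(t)$ in that space. Indeed, $W^{(\tau)}\to W$ a.s.\ and the law of $W^{(\tau)}$ is constant, so it suffices to approximate $H_2(\cdot)(t)$ in mean by bounded continuous $L^1$-valued maps. With $z=X_1-X_2$ we obtain $Ep_0(z(t))\le\ve(t)$. By symmetry $Ep_0(-z(t))\le\ve(t)$.

4) {\it Conclusion.} By \eqref{pM} and Lemma \ref{pot}, for $0<s<t$,
$$Ep_M(z(t))\le2(M+1)\ve(s)+\ve(t).$$
Let $s\to0$ and then $M\to\infty$ to get $E\|z(t)\|_1\le\ve(t)$. By \eqref{contr}, $E\|z(t')\|_1\le e^{cT}\ve(t)$ for $0<t<t'$. Hence $z=0$.

Since $U_1$ and $U_2$ are independent, $H_1(W,U_1)=H_2(W,U_2)$ is a function of $W$ alone. It is adapted by the property of conditional laws noted in step 1.
\end{proof}

\subsection{Existence}

\begin{theo}\label{exist}
In each of the cases (a)--(d) of the Introduction, \eqref{PME} has a solution.
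\end{theo}

\begin{proof}
Case (a) is Proposition \ref{L1}, item 3. In the other cases we use Lemma \ref{UI}. Since $\eta\le C_RX$ on $\{X\le R\}$, that lemma bounds $\|\eta\|_{\LL^1}$ for regular solutions. It also shows that $E\int_s^t\|\eta\|_1dr\to0$ uniformly as $t-s\to0$. By Proposition \ref{L1}, every datum in $L^1$ then has a solution, with $\|\psi(X)\|_{\LL^1}$ bounded in terms of the moments of the initial mass.

Let $X^n$ be regular solutions on $[0,T]$ starting from probability densities that converge narrowly to $x_0$. By Lemma \ref{UI} there is a convex superlinear $\Theta\ge0$ with $\sup_n\|\Theta(X^n)\|_{\LL^1}<\infty$. By \eqref{tail} there is $g\ge1$, tending to infinity at infinity, with $\sup_{n,t}E\la X^n(t),g\ra<\infty$. Fatou's lemma and a diagonal extraction give times $s_k\downarrow0$ and a subsequence such that
$$\sup_nE\int\big(\Theta(X^n(s_k))+gX^n(s_k)\big)d\xi<\infty\qquad\mbox{for each }k\ge1.$$

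The sets $\{f\ge0:\int(\Theta(f)+gf)\le R\}$ are weakly compact in $L^1$. By Rellich's theorem they are compact for $\|\cdot\|_*$. Along a further subsequence, $(W,(X^n(s_k))_{k\ge1})$ therefore converges in law, for this norm, to some $(W,(x_k)_{k\ge1})$. In the limit, the increments of $W$ after time $t$ are independent of $W|_{[0,t]}$ and of the $x_k$ with $s_k\le t$, taken together. The moments of $\|x_k\|_1$ are bounded uniformly in $k$.

Let $X^{(k)}$ be the solution starting from $x_k$ at time $s_k$. We claim that $X^{(k)}(s_l)=x_l$ for $1\le l<k$. By Skorokhod's theorem, realize the convergence of $(W|_{[0,s_k]},X^n(s_k))$ almost surely, and attach one common independent noise after $s_k$. This preserves the joint laws, since by construction a solution is a measurable function of its datum and the noise. By \eqref{Fc} and Remark \ref{cons}, item 2, the solutions at time $s_l$ converge for $\|\cdot\|_*$. This proves the claim.

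The $X^{(k)}$ thus patch together to a process $X$ on $(0,T]$, with $\psi(X)\in\LL^1$ and $E\sup_t\|X(t)\|_1^2<\infty$. For $\varphi\in C_c^\infty$,
$$E|\la x_k-x_0,\varphi\ra|\le C_\varphi\Big(\sqrt{s_k}+\sup_nE\int_0^{s_k}\|\eta^n\|_1dr\Big)\longrightarrow0.$$
So \eqref{lin} holds from time $0$ with $X(0)=x_0$. It extends to $\varphi=1$, which gives narrow continuity at $0$. Theorem \ref{uniq} transfers this solution to the given probability space.
\end{proof}

\begin{rem}\label{sharp}
Let $d\ge3$ and $\psi(u)=\min(u,u^{(d-2)/d})$. Then \eqref{PME} has no solution if $x_0$ has an atom, say at $0$. For $\mu=0$ this obstruction is due to Brezis and Friedman \cite{BF}. To see it, test with $\varphi_r=\varphi(\cdot/r)$, where $\varphi(0)=1$ and $\varphi$ is supported in the unit ball. H\"older's inequality gives
$$|\la\eta,\Delta\varphi_r\ra|\le C\Big(\int_{|\xi|\le r}X\Big)^{(d-2)/d}.$$
As $r\to0$, every term of the equation except $\la x_0,\varphi_r\ra$ tends to zero in probability. Hence $x_0(\{0\})=0$.
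\end{rem}

\section{The doubly probabilistic representation}\label{S6}

\begin{theo}\label{main}
Suppose Assumption \ref{A} and let $x_0$ be any probability on $\R^d$.
\begin{enumerate}
\item The DSNLD \eqref{DS} has a solution if and only if \eqref{PME} has one. In particular it has a solution in the cases (a)--(d).
\item Any two solutions of \eqref{DS} have the same weighted laws $X$ and the same law of $(Y,W)$.
\end{enumerate}
\end{theo}

By Lemma \ref{kill} and Theorem \ref{uniq}, the weighted laws of a solution of \eqref{DS} are the unique solution $(X,\eta)$ of \eqref{PME}. It remains to show that, given $(X,\eta)$, the process $Y$ exists and has a unique law. By Theorem \ref{uniq} we may take $\Omega$ to be the Wiener space.

\subsection{Existence of the diffusion}

We follow the scheme of regularization and tightness of \cite{Fi,Tr}. We regularize by jump processes, whose weighted laws can be computed exactly.

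\begin{proof}[Proof of Theorem \ref{main}, item 1]
1) {\it A jump process.} Put
$$X_h=J_hP_hX>0,\qquad a_h=\frac{P_h\eta}{X_h},\qquad e^i_h=\frac{J_hP_h(e^iX)}{X_h},\qquad q=\frac{a_h}{2h}.$$
Then $|e_h^i|\le\|e^i\|_\infty$, and for every $\xi$,
\begin{equation}\label{jump}
dX_h=\big(J_h(qX_h)-qX_h\big)dt+X_h\sum_{i\ge0}e^i_h\,dW^i.
\end{equation}
Let $Y^h$ start with law $X_h(0)$, jump at rate $q(t,Y^h_t)$, and have jumps of density $J_h$. We build it from an initial point, jumps and exponential clocks that are independent of $W$. Let $Z^h=\mathcal E(\sum_i\int e_h^i(r,Y^h_r)dW^i_r)$, stopped at a possible explosion. All moments of $\sup_t(Z_t^h)^{\pm1}$ are bounded uniformly in $h$.

Let $R_t(\xi)=\mathcal E_t(\sum_i\int e_h^i(r,\xi)dW_r^i)\exp(-\int_0^tq(r,\xi)dr)$. Let $u_n(t)$ be the $Z^h$-weighted conditional law of $Y^h_t$ given $W$, restricted to the event of exactly $n$ jumps. Conditioning on the last jump gives
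$$u_0(t)=R_tX_h(0),\qquad u_{n+1}(t)=\int_0^t\frac{R_t}{R_r}J_h(qu_n)(r)\,dr.$$
Variation of constants in \eqref{jump} gives
$$X_h(t)=R_tX_h(0)+\int_0^t\frac{R_t}{R_r}J_h(qX_h)(r)\,dr.$$
By induction, $\hat X=\sum_nu_n\le X_h$. Cauchy-Schwarz then gives, for every measurable $g(t,\xi,\omega)\ge0$,
\begin{equation}\label{occ}
E\Big(\int_0^Tg(t,Y^h_t)dt\Big)^{1/2}\le C\|gX_h\|_{\LL^1}^{1/2},
\end{equation}
the integral being taken up to explosion. The choice $g=a_h$ shows that the integrated jump rate is finite. So there is no explosion.

It follows that $E\|\hat X(t)\|_1=EZ_t^h=1+E\int_0^t\la\hat X,e_h^0\ra dr$. The mass of $X_h$ satisfies the same identity. Gronwall's lemma gives $\hat X=X_h$.

2) {\it Tightness.} Let $A^h_t=\int_0^ta_h(r,Y_r^h)dr$. Choose a bounded continuous $\tilde a(t,\xi,\omega)\ge0$ with $\|\eta-\tilde aX\|_{\LL^1}\le\ve$. Since $X_h\to X$ and $P_h\eta\to\eta$ in $\LL^1$, \eqref{occ} gives
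\begin{equation}\label{atil}
\limsup_{h\to0}E\sup_t\Big|A^h_t-\int_0^t\tilde a(r,Y_r^h)dr\Big|^{1/2}\le C\sqrt\ve.
\end{equation}
The integrals of $\tilde a$ are uniformly Lipschitz in $t$. Hence $(A^h)$ is $C$-tight along any sequence $h\to0$.

The process $Y^h-Y_0^h$ is a locally square integrable martingale with predictable bracket $A^hI$. Such martingales are tight when their brackets are $C$-tight \cite[Theorem VI.4.13]{JS}. The number of jumps is $O(1/h)$ in probability, and each jump divided by $\sqrt h$ has a fixed law with exponential tails. So the largest jump tends to zero. Along a subsequence, $(Y^h,A^h,W)$ converges in law to a continuous triple $(Y,A,W)$.

3) {\it Identification.} In the limit, $W$ is a Brownian motion for the joint filtration, and $Y_0\sim x_0$ is independent of $W$. For $\varphi\in C_c^\infty$,
$$e^{-A^h_t}\varphi(Y^h_t)-\int_0^te^{-A_r^h}\big(\tfrac12\Delta_h\varphi-\varphi\big)(Y^h_r)\,dA^h_r$$
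is a uniformly bounded martingale conditionally on $W$. This property passes to the limit. So, given $W$, $Y$ is a local martingale with bracket $AI$.

Jensen's inequality gives $\|(e_h^i-e^i)^2X_h\|_{\LL^1}\le Ch$. By \eqref{occ}, replacing $e^i_h$ by $e^i$ in $Z^h$ causes an error that vanishes in probability. By $C$-tightness, Riemann sums approximate $\int e^i(Y^h)dW^i$ in probability, uniformly as $h\to0$. Hence $Z_t^h\to Z_t$ in law, jointly with the triple. For bounded continuous $H$ and $\varphi$, uniform integrability gives
$$E\big(H(W)Z_t\varphi(Y_t)\big)=\lim_hE\big(H(W)\la X_h(t),\varphi\ra\big)=E\big(H(W)\la X(t),\varphi\ra\big).$$
So $X$ is the family of weighted laws of $Y$, and \eqref{occ} holds for $(Y,X)$. Apply it to $g=|a-\tilde a|$, combine with \eqref{atil}, and let $\ve\to0$. This gives $A_t=\int_0^ta(r,Y_r)dr$. The conditional law of $Y$ given $W$ satisfies Definition \ref{DDS}.
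\end{proof}

\subsection{Uniqueness in law}

If $X\eta$ were integrable, Proposition \ref{stab} would apply directly to solutions of the linear equation that are dominated by $X$. In general only the following weaker property is available.

\begin{lemma}\label{fin}
For every solution of \eqref{DS} and every $s>0$, $\int_s^T\eta(t,Y_t)dt<\infty$ a.s.
\end{lemma}

\begin{proof}
Let $g\ge0$ have compact support, be smooth off the origin, and agree near the origin with the fundamental solution of $-\Delta$ plus a constant. Then $g\in L^1$ and $\Delta g\le-\delta_0+C$.

Put $V_n=k_{1/n}*g*X\ge0$. Since $[Y,W]=0$, the It\^o-Wentzell formula shows that the drift of $V_n(t,Y_t)$ is at most
$$-\tfrac12(k_{1/n}*\eta)(t,Y_t)+C\big(\|\eta(t)\|_1+a(t,Y_t)\|X(t)\|_1\big)+cV_n(t,Y_t).$$
The middle term is a.s.\ integrable in time. Let $\tau_R$ be the first time at which its integral from $s$ reaches $R$, or $T$ if there is none. Then
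$$E^{\bf Q}\Big(1_{\{\sup_lV_l(s,Y_s)\le R\}}\int_s^{\tau_R}(k_{1/n}*\eta)(t,Y_t)dt\Big)\le CR.$$
For $t>0$, the law of $Y_t$ under $Q^\omega$ is absolutely continuous. So $\sup_lV_l(s,Y_s)<\infty$ a.s., and $(k_{1/n}*\eta)(t,Y_t)\to\eta(t,Y_t)$ a.e. Apply Fatou's lemma and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, item 2]
Let ${\bf Q}^1,{\bf Q}^2$ be two solutions; they share $(X,\eta)$. As in \cite{Tr,RR}, we reduce the problem to linear uniqueness among solutions dominated by $X$.

1) Fix $s>0$ and a Borel functional $H\in[0,1]$ of $Y|_{[0,s]}$. For $\kappa\ge0$, let $v^i_\kappa$ be the flow of Lemma \ref{kill} under ${\bf Q}^i$, with $q=\kappa\eta$. This is allowed by Lemma \ref{fin}. We claim that
\begin{equation}\label{claim}
v^1_0(s)=v^2_0(s)\quad\Longrightarrow\quad v^1_0(t)=v_0^2(t)\ \mbox{ for all }t\ge s.
\end{equation}
By \eqref{qv}, $\eta v^i_\kappa\in\LL^1$ for $\kappa>0$, and $\|\kappa\eta v_\kappa^i\|_{\LL^1}\to0$ as $\kappa\to0$.

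Put $z=v_\kappa^1-v_\kappa^2$, so that $(z,az,-\kappa\eta z)$ solves \eqref{lin} and $z(s)=0$. Write $|z|=\gamma X$ with $0\le\gamma\le1$. By monotonicity, either $X(\xi)\le X(\xi')$ or $\eta(\xi')\le\eta(\xi)$. Hence
$$|z(\xi)|\,|az|(\xi')=\gamma(\xi)\gamma(\xi')X(\xi)\eta(\xi')\le(\eta|z|)(\xi)+(\eta|z|)(\xi').$$
So \eqref{two} holds with $G=\eta|z|\in\LL^1$. Since $az^2\ge0$, Remark \ref{cons} gives
$$E\|v_\kappa^1(t)-v_\kappa^2(t)\|_1\le2e^{cT}\|\kappa\eta(v_\kappa^1+v_\kappa^2)\|_{\LL^1}.$$
As $\kappa\to0$, $v_\kappa^i\uparrow v_0^i$ by Lemma \ref{fin}. This proves \eqref{claim}.

2) Let $0<t_1<\dots<t_n\le T$ and let $f_1,\dots,f_n$ be Borel with values in $[0,1]$. Apply \eqref{claim} successively with $s=t_k$ and $H=\prod_{l\le k}f_l(Y_{t_l})$. At each stage the initial value is $f_k$ times the preceding flow at time $t_k$, and at the first stage it is $f_1X(t_1)$. We find that
$$E^{Q^{i,\omega}}\Big(Z_T\prod_{l\le n}f_l(Y_{t_l})\Big)$$
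does not depend on $i$, a.s. Since $Y$ is continuous, $Z_T{\bf Q}^1=Z_T{\bf Q}^2$.

Each ${\bf Q}^i$ is equivalent to this common measure. Under both, $\log Z_T$ is the limit in probability of the same Riemann sums. So the two versions of $Z_T$ coincide, and ${\bf Q}^1={\bf Q}^2$.
\end{proof}

\appendix
\section{Technicalities}

\begin{lemma}\label{UI}
Assume (b), (c) or (d). Consider a family of regular solutions, on intervals $[s,T]$, for which each moment of the initial mass is uniformly bounded. Then $\|(X+\eta)1_{\{X>R\}}\|_{\LL^1}\to0$ as $R\to\infty$, uniformly over the family.
\end{lemma}

\begin{proof}
Write $\mathsf m=\|X(t)\|_1$; its moments are bounded by \eqref{mass}. Let $\nu=dP\,dt\,d\xi$.

{\it Case (b).} For $d=1$ we have $(1-\Delta)^{-1}X\le\mathsf m/2$. Splitting according to whether $X>\mathsf m$ gives
$$(X,\eta)_{H^{-1}}\le\tfrac12\mathsf m\|\eta\|_1\le\tfrac12\la X,\eta\ra+C\mathsf m^2(1+\mathsf m^{m-1}).$$
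The other terms on the right of \eqref{energy} are bounded by $CE\sup_t\mathsf m^2$. So $\|X\eta\|_{\LL^1}\le C$. On $\{X>R\}$, $X+\eta\le(\psi(R)^{-1}+R^{-1})X\eta$, which gives the claim.

{\it Case (c).} Choose a finite $q>\max(m,1/p)$ with $(d-2)q\le d$, so that $H^1\subset L^{2q}$. Put $I=1+\|\eta\|_{\LL^1}$, which is finite.

Use \eqref{diss} with $\lambda=1$, $G=0$ and $(z,w)=e^{-c(t-s)}(X,\eta)$. Since $F_{\delta_r}\ge0$, the maximizer satisfies $\|\phi_r\|_{H^1}^2\le2\|\tilde z\|_1/\delta$. Hence $|\{\phi_r=1\}|\le C(\|\tilde z\|_1/\delta)^q$. On $\{\phi_r=0\}$ we have $\tilde z=0$, by \eqref{obst}. On the remaining set we use Chebyshev's inequality and \eqref{diss}. Letting $\ve\to0$ and removing the stopping time gives
$$\nu(X\eta>k)\le C\delta^{-q}+C\delta I/k.$$
Optimizing in $\delta$ yields $\nu(X\eta>k)\le C(I/k)^\vartheta$, with $\vartheta=q/(q+1)$.

Let $\gamma=\max(\frac1{1+p},\frac m{m+1})$, so that $\gamma<\vartheta$. For large $R$, on $\{X>R\}$ we have $X\eta>R$ and $X+\eta\le C(X\eta)^\gamma$. Thus
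$$\|(X+\eta)1_{\{X>R\}}\|_{\LL^1}\le CI^\vartheta R^{\gamma-\vartheta}.$$
For one fixed $R$ this gives $I\le C+CI^\vartheta$. So $I$ is uniformly bounded, and the claim follows.

{\it Case (d).} Fix $u\ge1$. Use \eqref{ito} with $\beta(0)=\beta'(0)=0$ and $\beta''=u^{-1}1_{[u,2u]}$. This gives $E\int\mathcal D_h(\beta'(X^h),\zeta^h)dt\le C$, with $C$ independent of $u$. For small $h$, the function $\psi_h-\frac12u^m\beta'$ is non-decreasing. Therefore
$$E\int\mathcal D_h(\beta'(X^h),\beta'(X^h))dt\le Cu^{-m}.$$
By \eqref{jconv} and uniform convexity, $X^h\to X$ strongly in $\LL^{m+1}$. The quadratic forms $\mathcal D_h$ increase to the Dirichlet integral as $h\downarrow0$. Hence $\|\nabla\beta'(X)\|_{\LL^2}^2\le Cu^{-m}$.

The function $\beta'(X)$ vanishes outside a set of measure at most $\mathsf m/u$. The Faber-Krahn inequality gives
$$|\{X>2u\}|\le\|\beta'(X)\|_2^2\le C(\mathsf m/u)^{2/d}\|\nabla\beta'(X)\|_2^2.$$
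Use this when $\mathsf m\le\sqrt u$. Otherwise use $|\{X>2u\}|\le\mathsf m/u$ and the moments of $\mathsf m$. We obtain $\nu(X>2u)\le Cu^{-m-1/d}$, which proves the claim since $\eta=X^m$.
\end{proof}

\end{document}
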